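\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Primitive prime divisors for translations on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ and $Q$ be points on an elliptic curve $E$, with $P$ of infinite order. Everest and Shparlinski predicted that, for all large $n$, the denominator of $x(nP+Q)$ has a prime factor dividing no earlier denominator. This was known only for linearly dependent $P$ and $Q$. Over number fields we deduce it for all $Q$ from a weak form of the $abc$ conjecture. Over function fields of any characteristic we prove it unconditionally when $j(E)$ is non-constant. Both results hold for the values $g(nP+Q)$ of any non-constant function $g$ on $E$. The main step is an unconditional bound for a sum of greatest common divisors, with a power saving over number fields.
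\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field or function field $K$, and let $P,Q\in E(K)$, with $P$ of infinite order. One expects that, for every large $n$, some prime divides the denominator of $x(nP+Q)$ without dividing that of $x(mP+Q)$ for any $0\le m<n$. For $Q=O$ this is a theorem of Silverman \cite{SilW} over $\bQ$ and of Cheon and Hahn \cite{CH} over number fields. Everest and Shparlinski \cite{ES} stated the expectation for arbitrary $Q$. They supported it by showing that the first $R$ denominators involve $\gg R$ distinct primes. Verzobio \cite{V1,V2} proved it when $Q$ is torsion and, more generally, when $P$ and $Q$ are linearly dependent. Over function fields, under restrictions on the characteristic, it is known for $Q=O$ \cite{IMSSS,Nas} and for torsion $Q$ \cite{Slob}.

These proofs use divisibility relations that are absent when $P$ and $Q$ are independent, and that case has remained open (see \cite{V2,Bhakta}). In this paper we settle it over function fields, for non-constant $j$-invariant. Over number fields we reduce it to a weak form of the $abc$ conjecture.

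We work with any non-constant $g\in K(E)$ and put $u_n=g(nP+Q)$. An integer $m\ge0$ is {\bf admissible} if $u_m\ne0,\infty$; all large integers are admissible. A prime $\fp$ of $K$ is a {\bf primitive prime divisor} of $u_n$ if $v_\fp(u_n)>0$ and $v_\fp(u_m)\le0$ for every admissible $m<n$. The problem of Everest and Shparlinski is the case $g=1/x$.

For $w\in K\setminus\{0,1\}$, let $\rad(w)$ be the sum of the degrees (see Section~\ref{prelim}) of the primes at which $w$ or $1-w$ is not a unit. The $abc$ conjecture for a number field $K$ asserts that $h(w)\le(1+\epsilon)\rad(w)+O_\epsilon(1)$ for each $\epsilon>0$. The weak $abc$ conjecture asks only that $h(w)\ll1+\rad(w)$. We need less than this. For $\eta>0$, we say that $K$ satisfies {\bf hypothesis $(A_\eta)$} if
\[
h(w)\ll_K(1+\rad(w))^{1+\eta}\qquad\text{for all }w\in K\setminus\{0,1\}.
\]

\begin{theorem}\label{main1}
There is an absolute constant $\eta>0$ with the following property. Suppose that every number field satisfies $(A_\eta)$. Let $E$ be an elliptic curve over a number field $K$, let $P,Q\in E(K)$ with $P$ of infinite order, and let $g\in K(E)$ be non-constant. Then $g(nP+Q)$ has a primitive prime divisor for every sufficiently large $n$.
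\end{theorem}

By a {\bf function field} we mean the function field of a curve over an algebraically closed field, of any characteristic. The corresponding statement over finite constant fields follows by extending the constants.

\begin{theorem}\label{main2}
Let $E$ be an elliptic curve with non-constant $j$-invariant over a function field $K$. Let $P,Q\in E(K)$ with $P$ of infinite order, and let $g\in K(E)$ be non-constant. Then $g(nP+Q)$ has a primitive prime divisor for every sufficiently large $n$.
\end{theorem}

The full $abc$ conjecture also controls the exponent of the new prime.

\begin{theorem}\label{main3}
Suppose that the $abc$ conjecture holds for every number field, and let $K,E,P,Q,g$ be as in Theorem~\ref{main1}. Then there is a zero $T$ of $g$ such that, for every sufficiently large $n$, the term $u_n$ has a primitive prime divisor $\fp$ with $v_\fp(u_n)=\ord_T(g)$.
\end{theorem}

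Without any hypothesis, we obtain the following over number fields. Part (b) replaces the bound $\gg R$ of \cite{ES} by the bound that the existence of primitive divisors would give, up to a smaller error term.

\begin{theorem}\label{main4}
Let $K,E,P,Q,g$ and $\eta$ be as in Theorem~\ref{main1}. The following hold unconditionally.
\begin{itemize}
\item[(a)] For every sufficiently large $n$, the numerator ideal of $u_n$ does not divide the product of the numerator ideals of the $u_m$ with $m<n$ admissible.
\item[(b)] Suppose that $P$ and $Q$ are linearly independent, and let $B_n$ be the denominator ideal of $x(nP+Q)$. There is a constant $C$ such that, for every $R\ge1$, the ideals $B_n$ with $CR^{1-\eta}\le n\le R$ are multiplicatively independent. In particular, $B_1\cdots B_R$ has at least $R-O(R^{1-\eta})$ distinct prime factors.
\end{itemize}
\end{theorem}

The proofs compare a lower bound for the radical of $u_n$ with an upper bound for the primes that have occurred before. Gratton, Nguyen and Tucker \cite{GNT} used such a comparison for orbits of rational functions of degree at least two, where heights grow exponentially. For a translation, $u_n$ has height of order $n^2$. A lattice argument of the kind used by Matthews \cite{Matthews} bounds its logarithmic gcd with a typical earlier term by $O(n)$. There are $n$ earlier terms, so this just fails to be enough.

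The required saving is Theorem~\ref{gcd}. An earlier term with a large gcd gives a point of $E\times E$ that is congruent to the origin modulo a large ideal. We sort these points into small cells in the Mordell--Weil lattice, as in Mumford's gap principle \cite{Mumford}. A version of the determinant method of Bombieri--Pila and Heath-Brown \cite{BP,HB} shows that the points of each cell lie on a curve of small degree. We then count points on these curves.

Silverman \cite{SilG} showed that Vojta's conjecture bounds an individual gcd of this kind by $\epsilon$ times the height. The recent preprint \cite{Blowup} gives a proof of that bound for abelian surfaces over number fields, and Gao \cite{Gao} treats function fields of characteristic zero. Such a bound, applied to the reduced bases of Section~\ref{common}, offers another route to the qualitative part of Theorem~\ref{gcd} in characteristic zero. We do not use these results. They do not supply the case of positive characteristic, or the power saving needed in Theorems~\ref{main1} and~\ref{main4}(b).

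Section~\ref{prelim} fixes notation. Lower bounds for radicals are proved in Section~\ref{number} for number fields and in Section~\ref{function} for function fields. Section~\ref{common} contains the gcd estimate, and Section~\ref{proofs} the proofs of the four theorems. Section~\ref{somos} applies them to Somos sequences.

\begin{remark}
Over number fields, the existence of primitive prime divisors for independent $P$ and $Q$ remains conditional. For a given sequence, $(A_\eta)$ is used for a single number field. Its only role is to exclude the possibility that the new factor in Theorem~\ref{main4}(a) consists of very high powers of old primes.
\end{remark}

\section{Preliminaries}\label{prelim}

We use the following notation.
\begin{itemize}
\item $K$ is a number field or a function field; in the second case $j(E)$ is non-constant.
\item For a finite prime $\fp$ with residue field $k_\fp$, we put $\deg\fp=\log(\#k_\fp)/[K:\bQ]$ over a number field and $\deg\fp=1$ over a function field.
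\item $h$ is the Weil height on $K$ with the matching normalization.
\item $x,y$ are coordinates for a fixed Weierstrass equation of $E$.
\item $S$ is a finite set of primes, outside which this equation is integral with unit discriminant.
\item $\hh=\frac12h\circ x+O(1)$ is the canonical height, and $|X|=\hh(X)^{1/2}$.
\end{itemize}
By the theorems of Mordell--Weil and Lang--N\'eron, $E(K)$ is finitely generated and $|\cdot|$ is a Euclidean norm on $E(K)\otimes\bR$. Independence of points always means linear independence over $\bZ$. Implied constants may depend on $K$, $E$, $S$, $g$ and the fixed points under discussion.

For $\fp\notin S$, put $d_\fp(X)=\frac12\max(0,-v_\fp(x(X)))$ and $d_\fp(O)=\infty$. Then $d_\fp(X)\ge k$ exactly when $X\equiv O\pmod{\fp^k}$ on the smooth model of $E$. The points with this property form a subgroup, stable under the endomorphisms of $E$ defined over $K$. Set
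\begin{gather*}
D(X)=\sum_{\fp\notin S}d_\fp(X)\deg\fp,\qquad
\Rad(X)=\sum_{\fp\notin S,\ d_\fp(X)>0}\deg\fp,\\
G(X,Y)=\sum_{\fp\notin S}\min(d_\fp(X),d_\fp(Y))\deg\fp.
\end{gather*}
Each term of $G(X,Y)$ depends only on the group generated by $X$ and $Y$. For $X\ne O$ we have
\begin{equation}\label{trivial}
G(X,Y)\le D(X)\le\hh(X)+O(1).
\end{equation}

We may always replace $K$ by a finite extension and $S$ by the primes above it. This multiplies $D$, $G$ and $\hh$ by a common constant, and a primitive prime divisor in the larger field lies over one in $K$.

Suppose that the zeros and poles of $g$ are $K$-rational. Enlarge $S$ so that they remain distinct modulo every $\fp\notin S$, and so that the divisor of $g$ on the smooth model has no vertical component outside $S$. Pulling this divisor back along a point $X$ that is neither a zero nor a pole gives
\begin{equation}\label{values}
v_\fp(g(X))=\sum_T\ord_T(g)\,d_\fp(X-T)\qquad(\fp\notin S),
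\end{equation}
where at most one term on the right is nonzero.

\begin{lemma}\label{siegel}
Let $P,T\in E(K)$, with $P$ of infinite order. If $K$ is a function field, assume that $T$ is torsion. Then $D(nP-T)\sim\hh(P)n^2$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We must show that the primes in $S$ and the archimedean places contribute $o(n^2)$ to $h(x(nP-T))$. Over number fields this is Siegel's theorem \cite[Theorem IX.3.1]{AEC}.

Over function fields we use the formal group, as in \cite{Nas,Slob}. For $\fp\in S$, define $d_\fp$ using an equation minimal at $\fp$; this alters the local contribution by $O(1)$. If $d_\fp(Y)>0$ and $j$ is invertible in $K$, then $d_\fp(jY)=d_\fp(Y)$. In characteristic $p$ the curve $E$ is ordinary, so $[p](z)=az^p+O(z^{2p})$ with $a\ne0$. Hence
\begin{equation}\label{hasse}
d_\fp(pY)=p\,d_\fp(Y)+v_\fp(a)\qquad\text{whenever }d_\fp(Y)>v_\fp(a).
\end{equation}
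The integers $n$ for which $d_\fp(nP)$ exceeds a given bound form a subgroup of $\bZ$, so these formulas give $d_\fp(nP)=O(n)$. If $T$ has order $t$, then $d_\fp(nP-T)\le d_\fp(tnP)=O(n)$.
\end{proof}

The next lemma provides the $abc$ triples for both kinds of field.

\begin{lemma}\label{triple}
Let $P,T\in E(K)$, with $P$ of infinite order. Suppose that $E(K)$ contains all points killed by $12$, and points $P_0,T_0$ with $12P_0=P$ and $12T_0=T$. Let $e_1\ne e_2$ be $x$-coordinates of nonzero points killed by $12$, and put
\[
w_n=\frac{x(nP_0-T_0)-e_1}{e_2-e_1}.
\]
Then $h(w_n)\gg n^2$ and $\rad(w_n)\le\Rad(nP-T)+O(1)$ for large $n$.
\end{lemma}

\begin{proof}
The first claim holds because $h(w_n)=2\hh(nP_0-T_0)+O(1)$. Discard $S$ and the finitely many primes at which $e_1$ is not integral or $e_2-e_1$ is not a unit. If $w_n$ or $1-w_n$ is not a unit at a remaining prime $\fp$, then $x(nP_0-T_0)$ reduces to $\infty$, $e_1$ or $e_2$. Thus $nP-T=12(nP_0-T_0)$ reduces to $O$.
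\end{proof}

\section{Radicals over number fields}\label{number}

In this section $K$ is a number field and $P,T\in E(K)$, with $P$ of infinite order. Applying $(A_\eta)$ to $w_n$ gives the first bound at once.

\begin{proposition}\label{rad-number}
If $K$ is as in Lemma~\ref{triple} and satisfies $(A_\eta)$, then $\Rad(nP-T)\gg n^{2/(1+\eta)}$ for large $n$.
\end{proposition}

For Theorem~\ref{main3} we use \cite[Proposition 3.4]{GNT}, which extends a theorem of Granville \cite{Granville}. It states that if $K$ satisfies the $abc$ conjecture, and $F\in K[z]$ has integral coefficients, degree at least $3$ and no repeated root, then for every $\epsilon>0$
\begin{equation}\label{roth}
\sum_{v_\fp(F(z))>0}\deg\fp\ge(\deg F-2-\epsilon)h(z)-O_{F,\epsilon}(1)\qquad(z\in K).
\end{equation}

\begin{proposition}\label{squarefree}
If $K$ satisfies the $abc$ conjecture, then
\[
D(nP-T)-\Rad(nP-T)=o(n^2).
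\]
\end{proposition}

\begin{proof}
Fix $\ell\ge2$. Write $n=\ell q+s$, with $s$ in a fixed system of residues modulo $\ell$ for which every $X_s=sP-T$ has infinite order. The $\ell^2$ points $Y$ with $\ell Y=-X_s$ have distinct finite $x$-coordinates, since $2X_s\ne O$. Let $F\in K[z]$ have integral coefficients and these numbers as its simple roots.

Outside a finite set of primes, $v_\fp(F(x(qP)))>0$ implies that $qP\equiv\pm Y$ for some $Y$, modulo a prime above $\fp$. Then $\ell qP+X_s=nP-T$ or $\ell qP-X_s$ reduces to $O$. Since $h(x(qP))=2\hh(P)n^2/\ell^2+O_\ell(n)$, inequality \eqref{roth} with $\epsilon=1$ gives
\[
\Rad(nP-T)+\Rad(\ell qP-X_s)\ge(2-6/\ell^2)\hh(P)n^2-O_\ell(n).
\]
By \eqref{trivial}, both $D(nP-T)$ and $\Rad(\ell qP-X_s)$ are at most $\hh(P)n^2+O_\ell(n)$. The difference in the statement is therefore at most $6\hh(P)n^2/\ell^2+O_\ell(n)$, and $\ell$ is arbitrary.
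\end{proof}

\section{Radicals over function fields}\label{function}

Now let $K$ be a function field of genus $\gamma$. Mason's theorem \cite{Mason} gives $h(w)\le\rad(w)+2\gamma-2$ for non-constant $w$, provided in characteristic $p$ that $w$ is not a $p$-th power. We handle $p$-th powers by using two triples at once.

\begin{proposition}\label{rad-function}
In the setting of Lemma~\ref{triple}, with $K$ a function field, we have $\Rad(nP-T)\gg n^2$ for large $n$.
\end{proposition}

\begin{proof}
In characteristic zero, apply Mason's theorem to $w_n$.

Suppose that the characteristic is $p>0$. We claim that there are distinct $x$-coordinates $e_1,e_2,e_3$ of nonzero points killed by $12$ such that $\lambda=(e_3-e_1)/(e_2-e_1)$ is non-constant. If $p\ne2$, take the points of order two. Then $\lambda$ is a Legendre parameter of $E$, and it is non-constant because $j(E)$ is.

If $p=2$, note that $\lambda$ does not depend on the Weierstrass equation, and use the model $y^2+xy=x^3+b$ over $\overline K$, where $b=1/j(E)$. Here $x(2Y)=x(Y)^2+b/x(Y)^2$. So there are points of orders $2$, $4$ and $3$ with $x$-coordinates $0$, $b^{1/4}$ and $\xi$, where $\xi^4+\xi^3=b$. For these, $\lambda^4=\xi/(\xi+1)$ is non-constant. This proves the claim.

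Fix $r$ with $\lambda\notin K^{p^r}$. Let $w_n$ and $w_n'$ be given by Lemma~\ref{triple} for the pairs $(e_1,e_2)$ and $(e_1,e_3)$. Their quotient is $\lambda$, so one of them has the form $w^{p^s}$ with $s<r$ and $w\notin K^p$. Taking $p$-th powers does not change $\rad$. Mason's theorem for $w$ now gives
\[
n^2\ll p^sh(w)\le p^r\bigl(\Rad(nP-T)+O(1)\bigr).\qedhere
\]
\end{proof}

\section{Common divisors}\label{common}

This section is unconditional, and $K$ may be of either kind.

\begin{theorem}\label{gcd}
Let $P,T,T'\in E(K)$, with $P$ and $T$ independent. For $R\ge1$ and an integer $n$ with $|n|\le R$, put
\[
\Sigma(R,n)=\sum_mG(nP-T,\,mP-T'),
\]
where $m$ runs over the integers with $|m|\le R$ for which $nP-T$ and $mP-T'$ are independent. Then $\Sigma(R,n)=o(R^2)$ as $R\to\infty$, uniformly in $n$. If $K$ is a number field, then $\Sigma(R,n)\ll R^{2-\delta}$ for an absolute constant $\delta>0$.
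\end{theorem}

We may assume that all endomorphisms of $E$ are defined over $K$. Let $\Gamma$ be the group generated by $P,T,T'$, and let $A=E\times E$. For $z=(U,V)\in A(K)$, write $\hh(z)=\hh(U)+\hh(V)$ and $G(z)=G(U,V)$.

For $N\ge3$, the functions $x^i$ and $x^iy$ with a pole of order at most $N$ embed $E$ in $\bP^{N-1}$. The Segre map then gives an embedding $\iota:A\to\bP^{N^2-1}$ whose image lies in no hyperplane. It extends to the smooth model of $A$ at every $\fp\notin S$. At each place these functions are $\ll\max(1,|x|)^{N/2}$, with constant $1$ at almost all places. Hence
\begin{equation}\label{iota}
h(\iota(z))\le N\hh(z)+O(N).
\end{equation}
An {\bf $N$-section} is the pullback of a hyperplane under $\iota$. It is linearly equivalent to $N\Theta$, where $\Theta=\{O\}\times E+E\times\{O\}$. Its degree with respect to $\Theta$ is $2N$, so it has at most $2N$ irreducible components over $\overline K$.

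\begin{lemma}\label{det}
There is a constant $c_0$ with the following property. Let $N\ge3$ and $M=N^2-1$, and let $z_0,\dots,z_M\in A(K)$ have linearly independent images under $\iota$. Then
\[
\sum_{i=1}^MG(z_i-z_0)\le N\sum_{i=0}^M\hh(z_i)+c_0N^3.
\]
\end{lemma}

\begin{proof}
Let $b_i$ be a coordinate vector for $\iota(z_i)$, and let $\Delta=\det(b_0,\dots,b_M)\ne0$. At a place $v$, with $\|\cdot\|_v$ the maximum norm, the ratio $|\Delta|_v/\prod_i\|b_i\|_v$ does not depend on the scaling of the $b_i$. It is at most $1$ if $v$ is finite, and at most $(N^2)!$ if $v$ is archimedean.

Let $\fp\notin S$, and let $k_i$ be the largest integer with $z_i\equiv z_0\pmod{\fp^{k_i}}$. We can scale the $b_i$ so that $\|b_i\|_\fp=1$ and $b_i\equiv b_0\pmod{\fp^{k_i}}$. Subtracting $b_0$ from the other columns shows that $v_\fp(\Delta)\ge k_1+\dots+k_M$. The product formula now gives
\[
\sum_{i=1}^MG(z_i-z_0)\le\sum_{i=0}^Mh(\iota(z_i))+\log\bigl((N^2)!\bigr),
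\]
and we conclude by \eqref{iota}.
\end{proof}

\begin{lemma}\label{cover}
Let $N\ge3$ and $B\ge c_0N^2$. The nonzero points $z\in\Gamma^2$ with $\hh(z)\le B$ and $G(z)\ge4B/N$ lie on $O(N^6)$ translates of $N$-sections by points of $\Gamma^2$.
\end{lemma}

\begin{proof}
The space $\Gamma^2\otimes\bR$ has dimension at most $6$. Its ball of radius $\sqrt B$ can therefore be covered by $O(N^6)$ cells of diameter at most $\sqrt B/N$. Let $\mathcal Y$ be the set of our points in one cell, and fix $z_*\in\mathcal Y$. It suffices to show that the points $\iota(z-z_*)$ with $z\in\mathcal Y$ lie in a hyperplane.

Suppose not, and put $z_0=-z_*$. Then we can complete $\iota(z_0)$ to a basis by the images of points $z_1,\dots,z_M\in\mathcal Y-z_*$. For $i\ge1$ we have $z_i-z_0\in\mathcal Y$ and $\hh(z_i)\le B/N^2$. Lemma~\ref{det} gives
\[
(N^2-1)\frac{4B}N\le2NB+c_0N^3\le3NB,
\]
which is false for $N\ge3$.
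\end{proof}

We call a curve in $A$ a {\bf coset} if it is a translate of an elliptic subgroup.

\begin{lemma}\label{curves}
For each $N\ge3$ there is a number $\nu(N)$ such that every irreducible component of an $N$-section either is a coset or contains at most $\nu(N)$ points of $\Gamma^2$. If $K$ is a number field, we may take $\nu(N)\ll N^\kappa$ with $\kappa$ an absolute constant.
\end{lemma}

\begin{proof}
Over number fields we use R\'emond's theorem \cite{Remond}. For a curve $C$ in a fixed abelian surface over $\overline\bQ$ with a symmetric ample line bundle, it says that if $C$ is irreducible and not a coset, then $C$ meets a group of rank $r$ in at most $(c\deg C)^{\kappa_0(r+1)}$ points. Here $c$ depends only on the surface and the bundle, and $\kappa_0$ is absolute. In our case $\deg C\le2N$ and $r\le6$.

Over function fields we use the Mordell--Lang theorem \cite{Faltings,Hrushovski}. Since $j(E)$ is non-constant, it says that the Zariski closure of any subset of a finitely generated subgroup of $E^s(K)$ is a finite union of translates of abelian subvarieties. Uniformity then follows by passing to a product, in the manner of \cite{CHM}.

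Put $L=N^2$, and let $W\subsetneq A^L$ be the closed set of tuples with linearly dependent images under $\iota$. Then $W\cap(\Gamma^2)^L$ lies in finitely many translates of proper abelian subvarieties. So each of its points satisfies one of $t$ fixed equations
\[
\phi_1(z_1)+\dots+\phi_L(z_L)=Y,
\]
where $Y\in E(\overline K)$ and the homomorphisms $\phi_i:A\to E$ are not all zero.

Let $C$ be a component of an $N$-section that is not a coset. Then $C$ lies in no fiber of a nonzero $\phi_i$. It meets each such fiber in at most $c$ points, where $c$ bounds the intersection numbers of these fibers with $N\Theta$. If $\mathcal Y\subset C\cap\Gamma^2$ is finite, then $\mathcal Y^L\subset W$, and each equation has at most $c(\#\mathcal Y)^{L-1}$ solutions in $\mathcal Y^L$. Thus $\#\mathcal Y\le tc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gcd}]
We may assume that $R$ is large. Put $X=nP-T$. For each $m$ in the sum, let $\Lambda_m$ be the lattice generated by $X$ and $mP-T'$. Its covolume is
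\[
a(m)=|\,m\,P\wedge T-n\,P\wedge T'+T\wedge T'\,|\ll R.
\]
Since $P\wedge T\ne0$, the function $m\mapsto a(m)$ takes each value at most twice. Choose a reduced basis $U_m,V_m$ of $\Lambda_m$, so that $|U_m|\le|V_m|$ and $|U_m||V_m|\le2a(m)$. Put $z_m=(U_m,V_m)\in\Gamma^2$. The $m$-th term of the sum equals $G(z_m)$, and \eqref{trivial} gives
\begin{equation}\label{each}
G(z_m)\le|U_m|^2+O(1)\ll R.
\end{equation}

Let $1\le H\le R^{1/10}$, and call $m$ {\bf heavy} if $G(z_m)\ge R/H$. For heavy $m$, \eqref{each} and the bound for $|U_m||V_m|$ give
\begin{equation}\label{shape}
|U_m|^2\ge\frac R{2H},\qquad\hh(z_m)\le c_1RH,
\end{equation}
with a constant $c_1\ge1$. Take $B=c_1RH$ and $N=\lceil4c_1H^2\rceil$. Then $R/H\ge4B/N$, and $B\ge c_0N^2$ because $R$ is large. By Lemma~\ref{cover}, the points $z_m$ with $m$ heavy lie on $O(N^7)=O(H^{14})$ irreducible curves. Each is a translate, by a point of $\Gamma^2$, of a component of an $N$-section. Fix one such curve $C$, and let $I$ be the set of heavy $m$ with $z_m\in C$. We claim that
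\begin{equation}\label{claim}
\#I\ll H\nu(N)+H^6R^{3/4}.
\end{equation}

Suppose first that $C$ is not a coset. By Lemma~\ref{curves} it contains at most $\nu(N)$ distinct points $z_m$. If $z_m=z_{m'}$ with $m\ne m'$, then $\Lambda_m$ contains the independent points $X$ and $(m-m')P$. By \eqref{shape},
\[
\frac R{4H}\le a(m)\le|m-m'|\,|P\wedge T|.
\]
Each point therefore comes from $O(H)$ values of $m$, which proves \eqref{claim} in this case.

Now suppose that $C$ is a translate of an elliptic subgroup $C_0$. The two projections $\pi_1,\pi_2:C_0\to E$ have degree at most $N$. If $\pi_1\ne0$, put $k=\deg\pi_1$ and $\alpha=\pi_2\circ\hat\pi_1$, where $\hat\pi_1$ is the dual isogeny. If $\pi_1=0$, put $k=0$ and $\alpha=1$. In both cases $\alpha\in\End(E)$, $(\alpha,k)\ne(0,0)$, $k\le N$ and $\deg\alpha\le N^2$, and $\alpha U-kV$ vanishes on $C_0$. So there is a point $Y$ such that
\[
\alpha U_m-kV_m=Y\qquad\text{for all }m\in I.
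\]

\emph{The case $Y\ne O$.} We may assume that $I$ is non-empty, so $\hh(Y)\ll N^2B\ll RH^5$. For $\fp\notin S$ and $m\in I$, put $t_m=\min(d_\fp(U_m),d_\fp(V_m))$. Then $t_m\le d_\fp(Y)$. For $m\ne m'$ we also have $\min(t_m,t_{m'})\le d_\fp((m-m')P)$, because $(m-m')P\in\Lambda_m+\Lambda_{m'}$. Any finite family of non-negative numbers satisfies
\[
\sum_mt_m\le\max_mt_m+\sum_{m<m'}\min(t_m,t_{m'}).
\]
Apply this to the part $I'$ of $I$ in an interval of length $R^{1/4}$, and sum over $\fp$. By \eqref{trivial},
\[
\#I'\cdot\frac RH\le D(Y)+\sum_{\substack{m,m'\in I'\\ m<m'}}D((m-m')P)\ll RH^5+R^{1/2}\cdot R^{1/2}.
\]
Thus $\#I'\ll H^6$, and so $\#I\ll H^6R^{3/4}$.

\emph{The case $Y=O$.} Again assume that $I$ is non-empty. Since $U_m$ and $V_m$ are independent, $k\ne0$ and $\alpha\notin\bZ$. Put $\omega=k\alpha$. For $m\in I$,
\[
\omega U_m=k^2V_m,\qquad\omega V_m=\alpha^2U_m=k\tr(\alpha)V_m-\deg(\alpha)U_m.
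\]
Hence $\omega\Lambda_m\subset\Lambda_m$, and $\Lambda_m$ contains the rank two lattice $\Lambda'=\bZ X+\bZ\omega X$. Let $\Lambda''$ be the saturation of $\Lambda'$ in $E(K)/E(K)_{\rm tors}$. Neither lattice depends on $m$, and $\Lambda'\subset\Lambda_m\subset\Lambda''$. Rank two sublattices of a fixed lattice have covolume bounded below, so
\[
J=[\Lambda'':\Lambda']\ll|X|\,|\omega X|\ll N^2R^2.
\]
Now $a(m)$ is the covolume of $\Lambda''$ multiplied by a divisor of $J$. The integer $J$ has $O(J^{1/4})$ divisors, and $a$ takes each value at most twice. Thus $\#I\ll HR^{1/2}$. This completes the proof of \eqref{claim}.

The terms that are not heavy contribute $O(R^2/H)$ to the sum. Using \eqref{each} and \eqref{claim} for the others, we obtain
\[
\Sigma(R,n)\ll\frac{R^2}H+RH^{20}\bigl(\nu(N)+R^{3/4}\bigr).
\]
Letting $R\to\infty$ with $H$ fixed, and then $H\to\infty$, gives $\Sigma(R,n)=o(R^2)$. Over a number field, $\nu(N)\ll H^{2\kappa}$. Taking $H=R^\delta$ with $\delta=1/(84+8\kappa)$ then gives $\Sigma(R,n)\ll R^{2-\delta}$.
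\end{proof}

\section{Proofs of the main theorems}\label{proofs}

Replacing $g$ by $X\mapsto g(X+Q)$, we may assume that $u_n=g(nP)$. Enlarge $K$ and $S$ so that \eqref{values} holds, and let $Z\subset E(K)$ be the set of zeros of $g$. For $\fp\notin S$ and admissible $m$, we have $v_\fp(u_m)>0$ exactly when $mP\equiv T'\pmod\fp$ for some $T'\in Z$. We shall find primitive primes among those with $nP\equiv T$, for a suitably chosen zero $T$.

\begin{proposition}\label{independent}
Suppose that some point of $Z$ is independent of $P$. Then there is $T\in Z$ such that
\[
\Omega(n)=\sum_{T'\in Z}\ \sum_{\substack{m<n\\ m\text{ admissible}}}G(nP-T,\,mP-T')
\]
is $o(n^2)$, and is $O(n^{2-\delta})$ if $K$ is a number field.
\end{proposition}

\begin{proof}
Choose $T\in Z$ whose image in $(E(K)\otimes\bR)/\bR P$ is nonzero and has least norm. After subtracting a multiple of $P$, we may assume that $T-jP\notin Z$ for all $j\ge1$. By Theorem~\ref{gcd}, it remains to bound the terms in which $nP-T$ and $mP-T'$ are dependent.

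For such a term, $mP-T'=\lambda(nP-T)$ in $E(K)\otimes\bQ$ for some $\lambda\in\bQ$. Thus $T'=\lambda T+\mu P$ in $E(K)\otimes\bQ$ and $m=\lambda n+\mu$, where $\lambda$ and $\mu$ are determined by $T'$. In particular there is at most one such term for each $T'$. The choice of $T$ forces $\lambda=0$ or $|\lambda|\ge1$. For large $n$, the inequalities $0\le m<n$ leave only $\lambda=0$ and $\lambda=1$.

If $\lambda=0$, then $mP-T'=\mu P-T'$ is a fixed point of $E(K)$. It is nonzero because $m$ is admissible, so the term is $O(1)$. If $\lambda=1$, then $\mu=m-n$ is a negative integer. The difference of the two points is $T'-T-\mu P$, which is fixed, and nonzero by the choice of $T$. Again the term is $O(1)$.
\end{proof}

The remaining case needs no form of $abc$. We adapt the divisibility arguments of \cite{SilW,V2,Slob} to allow several zeros and every characteristic.

\begin{proposition}\label{dependent}
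Suppose that no point of $Z$ is independent of $P$. After enlarging $K$ and $S$, there is $T\in Z$ such that, for all large $n$,
\[
\sum_\fp d_\fp(nP-T)\deg\fp\ge\tfrac14\hh(P)n^2,
\]
where $\fp$ runs over the primitive prime divisors of $u_n$ outside $S$.
\end{proposition}

\begin{proof}
After enlarging $K$, we can write $P=cP_1$ with $c\ge1$ in such a way that each $T'\in Z$ has the form $a(T')P_1+\tau(T')$, with $a(T')\in\bZ$ and $\tau(T')$ torsion. Let $t$ be the largest order of any $\tau(T')$. Among the zeros attaining $t$, choose $T$ with $a(T)$ least. Put $\tau=\tau(T)$ and $k=cn-a(T)$, so that $nP-T=kP_1-\tau$.

Enlarge $S$ so that every $\tau(T')$ keeps its order modulo each $\fp\notin S$. Over a number field, add the primes above $2$ and those ramified over $\bQ$. In characteristic $p$, add the primes of supersingular reduction. For a prime number $\ell$, let $\epsilon_\ell=\ell$ if $\ell$ is the characteristic of $K$, and $\epsilon_\ell=1$ otherwise. The formal logarithm and \eqref{hasse} show that, for $\fp\notin S$ and $d_\fp(Y)>0$,
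\begin{equation}\label{formal}
d_\fp(\ell Y)=\epsilon_\ell\,d_\fp(Y)+v_\fp(\ell),
\end{equation}
where the last term is omitted over function fields.

Let $\fp\notin S$ satisfy $d_\fp(kP_1-\tau)>0$. Then $kP_1$ has order $t$ modulo $\fp$. So the order $r$ of $P_1$ modulo $\fp$ is $tk_0$, where $k_0=\gcd(r,k)$.

We first show that $\fp$ is primitive if $k_0=k$ and $n$ is large. Suppose that $mP\equiv T'\pmod\fp$ with $T'\in Z$ and $m<n$ admissible. Put $k'=cm-a(T')$, and let $t'$ be the order of $\tau(T')$. Then $k'P_1\equiv\tau(T')$. If $k'=0$, then $\tau(T')=O$ and $mP=T'$, contrary to admissibility. So $t'k'$ is a nonzero multiple of $tk$. Since $t'\le t$ and $-O(1)\le k'\le k+O(1)$, this forces $t'=t$ and $k'\ge k$ when $n$ is large. But then $c(n-m)\le a(T)-a(T')\le0$, a contradiction.

Now suppose that $k_0<k$, and let $\ell$ be a prime factor of $k/k_0$. The integers $r/k_0=t$ and $k/k_0$ are coprime, so $\ell\nmid t$. Let $\tau_\ell$ be the multiple of $\tau$ with $\ell\tau_\ell=\tau$, and put $Y_\ell=(k/\ell)P_1-\tau_\ell$. Both $\ell Y_\ell=kP_1-\tau$ and $tY_\ell=(tk/\ell)P_1$ reduce to $O$, so $Y_\ell$ does too. By \eqref{formal} and \eqref{trivial}, the primes with $k_0<k$ contribute at most
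\[
\sum_{\ell\mid k,\ \ell\nmid t}\bigl(\epsilon_\ell D(Y_\ell)+\log\ell\bigr)\le\hh(P_1)k^2\sum_\ell\frac{\epsilon_\ell}{\ell^2}+O(\log k)
\]
to $D(kP_1-\tau)$. We have $\sum_\ell\ell^{-2}<0.46$ and $1/p-1/p^2\le1/4$, so the last sum is less than $0.71$. By Lemma~\ref{siegel}, $D(kP_1-\tau)\sim\hh(P_1)k^2\sim\hh(P)n^2$. The proposition follows.
\end{proof}

From now on, $\eta=\delta/2$.

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
If no zero of $g$ is independent of $P$, apply Proposition~\ref{dependent}. Otherwise take $T$ from Proposition~\ref{independent}, and enlarge $K$ as in Lemma~\ref{triple}. A prime counted in $\Rad(nP-T)$ satisfies $v_\fp(u_n)>0$. If it is not primitive, it contributes at least $\deg\fp$ to $\Omega(n)$. So it suffices to show that $\Rad(nP-T)>\Omega(n)$ for large $n$.

Over a function field this follows from Proposition~\ref{rad-function}. Over a number field it follows from Proposition~\ref{rad-number}, since $2/(1+\eta)>2-2\eta=2-\delta$.
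\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Include in $S$ the primes ramified over the original field, so that valuations outside $S$ are unchanged. Take $T$ from Proposition~\ref{independent} or~\ref{dependent}. By \eqref{values}, we need a primitive $\fp\notin S$ with $d_\fp(nP-T)=1$. Proposition~\ref{squarefree} gives
\[
\sum_{\substack{\fp\notin S\\ d_\fp(nP-T)\ge2}}d_\fp(nP-T)\deg\fp\le2\bigl(D(nP-T)-\Rad(nP-T)\bigr)=o(n^2).
\]
In the situation of Proposition~\ref{dependent}, this finishes the proof. In that of Proposition~\ref{independent}, Lemma~\ref{siegel} shows that the primes with $d_\fp(nP-T)=1$ have total degree asymptotic to $\hh(P)n^2$. The non-primitive ones among them have total degree at most $\Omega(n)=o(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
We use the following observation. If $d$ and $d_i$ are non-negative, $c\ge1$ and $d\le c\sum d_i$, then $d\le c\sum\min(d,d_i)$.

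(a) In the situation of Proposition~\ref{dependent} there is a primitive prime divisor. Otherwise take $T$ from Proposition~\ref{independent}, and suppose that the divisibility holds for $n$. By \eqref{values}, for every $\fp\notin S$,
\[
d_\fp(nP-T)\le\deg(g)\sum_{T'\in Z}\sum_md_\fp(mP-T'),
\]
where $m<n$ is admissible. The observation gives $D(nP-T)\le\deg(g)\,\Omega(n)$. For large $n$ this contradicts Lemma~\ref{siegel}.

(b) We return to the original point $Q$. Outside $S$ we have $v_\fp(B_n)=2d_\fp(nP+Q)$. Take a non-trivial multiplicative relation among $B_1,\dots,B_R$, and choose $n$ for which the exponent of $B_n$ has the largest absolute value. Then
\[
d_\fp(nP+Q)\le\sum_{m\le R,\ m\ne n}d_\fp(mP+Q)\qquad(\fp\notin S).
\]
For $m\ne n$, the points $nP+Q$ and $mP+Q$ are independent. The observation and Theorem~\ref{gcd}, with $T=T'=-Q$, give $D(nP+Q)\ll R^{2-\delta}$. By Lemma~\ref{siegel}, $n\ll R^{1-\eta}$. So every non-trivial relation involves an index smaller than $CR^{1-\eta}$, for a suitable constant $C$. The last assertion follows because $j$ multiplicatively independent ideals involve at least $j$ primes.
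\end{proof}

\section{An application to Somos sequences}\label{somos}

Let $(s_n)_{n\ge0}$ be a sequence of nonzero elements of a number field satisfying
\[
s_{n+2}s_{n-2}=a\,s_{n+1}s_{n-1}+b\,s_n^2,\qquad a\ne0.
\]
Swart \cite{Swart} and Hone \cite{Hone} attach to it a Weierstrass cubic and points $P,Q$, defined over a finite extension, such that
\begin{equation}\label{hone}
\frac{s_{n+1}s_{n-1}}{s_n^2}=x(P)-x(nP+Q)\qquad(n\ge1).
\end{equation}
Call the sequence {\bf non-degenerate} if the cubic is smooth and $P$ has infinite order. Everest, McLaren and Ward \cite{EMW} found primitive divisors in the classical sequence $1,1,1,1,2,3,7,23,\dots$, for which $P$ and $Q$ are dependent. We can now allow arbitrary coefficients and initial values.

\begin{cor}
Let $(s_n)$ be non-degenerate, and suppose that every number field satisfies $(A_\eta)$. Then for every sufficiently large $n$ there is a prime $\fp$ with $v_\fp(s_n)>0$ and $v_\fp(s_m)=0$ for $0\le m<n$. If every number field satisfies the $abc$ conjecture, one may require $v_\fp(s_n)=1$.
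\end{cor}

\begin{proof}
Work over a field of definition of $P$ and $Q$, and put the primes ramified in this extension into $S$. By \eqref{hone}, no $nP+Q$ with $n\ge0$ is $O$. The function $x(P)-x$ has divisor $(P)+(-P)-2(O)$. So for $S$ large enough, \eqref{values} and \eqref{hone} show that the sequences $v_\fp(s_n)$ and $d_\fp(nP+Q)$ have the same second differences for all $\fp\notin S$.

Enlarge $S$ so that both sequences vanish at $n=0$ and $n=1$. Then $v_\fp(s_n)=d_\fp(nP+Q)$ for all $n\ge0$ and $\fp\notin S$. A prime is primitive for at most one index, so $S$ affects only finitely many $n$. Now apply Theorems~\ref{main1} and~\ref{main3} to $g=1/x$, whose only zero is a double zero at $O$.
\end{proof}

\end{document}
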